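# COHERENT SHEAVES ON COMPLEX REDUCTIVE GROUPS AND THE VERLINDE RING

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a complex reductive group with simply connected derived group, and let $\mathcal C$ be one of Brylinski's conjugation equivariant holomorphic gerbes on $G$, of non-degenerate level. We study the Grothendieck group of all $\mathcal C$-twisted equivariant coherent analytic sheaves on $G$, taken modulo deformation. Its torsion is killed by the order of the Weyl group. In even rank, its quotient by the torsion is the Verlinde module. In odd rank the same holds for $G\times\mathbb C^*$. This is a holomorphic and finite-dimensional form of the theorem of Freed, Hopkins and Teleman.

A basis is given by direct images of line bundles on explicit submanifolds of the Grothendieck manifold. These submanifolds are transcendental, and we show that no sheaves with algebraic support can replace them. The Appendix proves Brylinski's conjecture on the existence of a holomorphic 1-connection, up to a numerical coefficient.

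## 0. Introduction

Let $K$ be a compact, simple, simply connected Lie group with complexification $G$. Brylinski [Br] obtained the conjugation equivariant gerbes on $K$ by restricting holomorphic gerbes on $G$. His aim was to have a construction independent of the loop group. Freed, Hopkins and Teleman [F-H-T1] [F-H-T2] later showed that these gerbes determine the fusion rules of the loop group: the equivariant K-theory of $K$, twisted by the gerbe of level $k+h^\vee$, is the Verlinde ring $R(G)/I_k$ of level $k$.

The gerbe has infinite order, so it has no twisted vector bundles of finite positive rank. The classes in [F-H-T2] are families of Dirac operators built from representations of the loop group. A holomorphic gerbe, however, comes with finite-dimensional objects of its own, namely its twisted coherent sheaves. We show that they too yield the Verlinde ring.

Let $\mathcal K(G/G,\mathcal C)$ be the Grothendieck group of twisted equivariant coherent sheaves on $G$, in which members of an analytic family are identified. For $G$ of even rank we prove
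$$\mathcal K(G/G,\mathcal C)/\text{torsion}\;\cong\;R(G)/I_k,$$
and the torsion is killed by the order of the Weyl group $W$. No growth or finiteness condition is imposed on the sheaves. The general result is Theorem 2. It applies to any reductive group with simply connected derived group and to any non-degenerate level, positive or not. Odd rank is handled by adding a factor $\mathbb C^*$.

The generators resemble those of the Borel–Weil theorem. Let $q:\tilde G\to G$ be the Grothendieck manifold and let $\kappa:\tilde G\to T$ be its map to the maximal torus. Choose a half-dimensional complex subspace of $\mathfrak t$ which contains no non-zero real vector, and exponentiate a generic real translate of it. Over the inverse image of this submanifold under $\kappa$, the gerbe is trivial. A weight $\lambda$ defines a line bundle there, whose direct image is a twisted sheaf $\mathcal S_\lambda$ on $G$. The representation of the loop group with highest weight $\lambda$ corresponds to $\mathcal S_{\lambda+\rho}$.

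It is not hard to see that these sheaves are independent. The main point is that they account for all the others. In §2 we use $\tilde G$ to reduce this to a torus. There it becomes an Oka principle for sheaves on $\mathbb C^r$ with a condition on supports, which is proved in §3. We finish the computation in §4 and discuss supports in §5.

Several other models for the twisted K-theory of $K$ are known. Meinrenken [Me2] uses conjugacy classes, and Loizides [Lo] uses analytic and geometric K-homology cycles. Freed and Teleman [F-T] use matrix factorizations of a superpotential. Gomi [Go] has a general finite-dimensional model of twisted K-theory in the topological category. Mathai and Stevenson [M-S] consider holomorphic twisted K-theory by means of Hilbert bundles.

Our numerical invariant is the analogue of the restriction to the torus in [F-H-T1] [F-H-T2]. The transfer in §2 parallels Proposition 3 of [Br]. For the realization of untwisted classes on affine varieties by transcendental cycles, see Cornalba and Griffiths [C-G].

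Two questions are left open. We prove that the torsion vanishes only when $G$ is a torus, and we do not treat groups with torsion in $\pi_1$.

## 1. Twisted sheaves and their deformations

Throughout, $G$ is a connected complex reductive group of rank $r\ge1$ with simply connected derived group. We fix a maximal torus and a Borel subgroup $T\subset B$. We also fix a maximal compact subgroup $K$ such that $T_c=T\cap K$ is a maximal torus of $K$. Put
$$\Lambda=X^*(T),\qquad \Pi=X_*(T),\qquad \mathfrak t_{\mathbb R}=\Pi\otimes\mathbb R\subset\mathfrak t .$$
The map $\mathbf e(\xi)=\exp(2\pi i\xi)$ identifies $\mathfrak t/\Pi$ with $T$ and $\mathfrak t_{\mathbb R}/\Pi$ with $T_c$. All sheaves are analytic.

Let a complex Lie group $H$ act on a complex manifold $Z$. An equivariant holomorphic gerbe $\mathcal C$ is an $\mathcal O^*$-gerbe on the quotient stack $Z/H$. A *twisted sheaf* will always mean an equivariant $\mathcal C$-twisted coherent sheaf. Wherever $\mathcal C$ is equivariantly trivialized, this is an ordinary equivariant coherent sheaf.

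Equip $Z\times[0,1]$ with the restriction of the sheaf $\mathcal O_{Z\times\mathbb C}$, and denote the last coordinate by $s$. A *family* is a twisted sheaf $\mathcal F$ on $Z\times[0,1]$. For $a\in[0,1]$ put
$$[\mathcal F]_a=[\operatorname{coker}(s-a)]-[\ker(s-a)].$$
We define $\mathcal K(Z/H,\mathcal C)$ to be the Grothendieck group of twisted sheaves on $Z$, divided by the relations $[\mathcal F]_0=[\mathcal F]_1$. In particular, all members of a flat holomorphic family over a connected manifold have the same class.

Coherent sheaves on a manifold have bounded Tor-dimension. Hence a morphism $f$ of such quotient stacks has a pull-back $f^*$, the alternating sum of the Tor sheaves. A proper equivariant map has a push-forward $f_!=\sum(-1)^jR^jf_*$. Both operations commute with $\mathcal F\mapsto[\mathcal F]_a$, so both are defined on the groups $\mathcal K$.

Now let $T$ act trivially on itself. A homomorphism $b:\Pi\to\Lambda$ defines a central extension of $\Pi\times T$ by $\mathbb C^*$, with cocycle
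$$((\mu,t),(\mu',t'))\longmapsto b(\mu)(t').$$
This gives a gerbe $\mathcal C_b$ on $T/T=\mathfrak t/(\Pi\times T)$. We call $b$ *non-degenerate* if it is injective. In that case $\Lambda/b\Pi$ is finite.

A closed subset of $\mathfrak t$, or of $\mathfrak t\times[0,1]$, will be called *admissible* if the imaginary part $\operatorname{Im}$, with values in $\mathfrak t_{\mathbb R}$, is a proper map on it. It is equivalent to ask that its translates under $\Pi$ form a locally finite collection. A coherent sheaf is admissible if its support is. Let $\mathcal K_{ad}(\mathfrak t)$ be the Grothendieck group of admissible sheaves modulo admissible families. Every translation of $\mathfrak t$, real or not, acts trivially on this group.

**Lemma 1.** *For non-degenerate $b$ we have*
$$\mathcal K(T/T,\mathcal C_b)=\bigoplus_{\chi\in\Lambda/b\Pi}\mathcal K_{ad}(\mathfrak t).$$

**Proof.** A twisted sheaf is a coherent sheaf $\mathcal M$ on $\mathfrak t$ with an action of the central extension, the center acting by scalars. Integration over $T_c$ gives the projections onto the weight subsheaves $\mathcal M_\chi$, $\chi\in\Lambda$. By Nakayama's lemma, $\mathcal M$ is locally the sum of finitely many of them.

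The element $\mu\in\Pi$ identifies a translate of $\mathcal M_\chi$ with $\mathcal M_{\chi+b\mu}$. Since $\Pi$ acts freely on $\Lambda$, the sheaf $\mathcal M$ amounts to one coherent sheaf $\mathcal M_\chi$ for each coset. The only constraint is local finiteness of the translates, which is admissibility. The same description holds for families. ∎

## 2. The Grothendieck manifold

Let $\tilde G=G\times^BB$, where $B$ acts on itself by conjugation. The map $q:\tilde G\to G$ given by $q(h,x)=hxh^{-1}$ is proper. The projection $B\to T$ induces
$$\kappa:\tilde G/G=B/B\longrightarrow T/T.$$
The inclusion of $T$ in $B$ gives a section $\sigma$ of $\kappa$, and we put $\iota=q\sigma:T/T\to G/G$. We need the following well-known fact.

**Lemma 2.** *There is an equivariant isomorphism $Rq_*\mathcal O_{\tilde G}\cong\mathcal O_G^{|W|}$, where $G$ acts trivially on the basis.*

**Proof.** As $q$ is proper, it suffices to argue algebraically. The canonical bundle of $\tilde G$ is trivial and $q$ is generically finite, so the higher direct images vanish by [G-Ri].

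The map $G\to T/W$ is flat with normal irreducible fibers [St1]. Hence $G\times_{T/W}T$ is normal. The map to it from $\tilde G$ is proper and birational, so
$$q_*\mathcal O_{\tilde G}=\mathcal O_G\otimes_{\mathbb C[T]^W}\mathbb C[T].$$
Finally, $\mathbb C[T]$ is free of rank $|W|$ over $\mathbb C[T]^W$ by [St2]. ∎

Let $b$ be $W$-equivariant. We say that an equivariant holomorphic gerbe $\mathcal C$ on $G$ has *level* $b$ if
$$q^*\mathcal C\simeq\kappa^*\mathcal C_b.\tag{1}$$
The right hand side is the gerbe which is constructed in [Br, §3] and then descended to $G$. For our purposes existence can be seen directly.

**Proposition 1.** *Let $\tau\in H^3_G(G,\mathbb Z)$ restrict to the class of $\mathcal C_b$ in $H^3_T(T,\mathbb Z)$. Then $\tau$ is the class of a holomorphic gerbe of level $b$, unique up to equivalence.*

**Proof.** The manifolds $G^p\times G$ are Stein, so $H^*(G/G,\mathcal O)$ is computed by holomorphic homogeneous cochains on $G$ with values in $\mathcal O(G)$. Integrate the first variable over $K$. The result is holomorphic and $K$-equivariant, hence $G$-equivariant. This gives a contracting homotopy in positive degrees, so $H^j(G/G,\mathcal O)=0$ for $j>0$.

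By Lemma 2 the same vanishing holds on $\tilde G/G$. On both stacks, the exponential sequence therefore identifies holomorphic gerbes with integral classes of degree 3. It remains to note that $\sigma$ and $\kappa$ induce inverse isomorphisms between $H^3_G(\tilde G,\mathbb Z)$ and $H^3_T(T,\mathbb Z)$. ∎

For $G$ simple, $H^3_G(G,\mathbb Z)$ is infinite cyclic. A generator has level $b_0$, the basic form, which takes the value 2 on short coroots; see [Me1].

We fix the equivalence (1). It identifies $\iota^*\mathcal C$ with $\mathcal C_b$.

**Proposition 2.** *For every $x\in\mathcal K(G/G,\mathcal C)$ we have $|W|\,x=q_!\,\kappa^*\iota^*x$.*

**Proof.** The projection formula and Lemma 2 give $q_!q^*x=|W|\,x$.

Choose a cocharacter $\gamma$ of $T$ which is positive on the roots of $B$. Conjugation by $\gamma(s)$ extends to a holomorphic family of homomorphisms $c_s:B\to B$, $s\in\mathbb C$. Here $c_1$ is the identity and $c_0$ is the projection onto $T$. We obtain a morphism
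$$c:(B/B)\times\mathbb C\to B/B.$$
It commutes with the projections to $T/T$, so it preserves the gerbe $\kappa^*\mathcal C_b$.

For a twisted sheaf $\mathcal G$ on $B/B$, the class $c^*\mathcal G$ is an alternating sum of families. Its values at $s=1$ and $s=0$ are $[\mathcal G]$ and $\kappa^*\sigma^*[\mathcal G]$. Therefore $q^*x=\kappa^*\sigma^*q^*x=\kappa^*\iota^*x$. ∎

## 3. The case of a torus

In this section we identify $\mathfrak t_{\mathbb R}\subset\mathfrak t$ with $\mathbb R^r\subset\mathbb C^r$.

Let $\mathcal M$ be admissible. Its restriction to $\mathbb R^r$ is a coherent sheaf over the complex-valued real-analytic functions, and it has compact support. Extend it by zero to the sphere $S^r$. There it has a finite resolution by real-analytic vector bundles. The alternating sum of these bundles in topological K-theory is independent of the resolution and is additive in $\mathcal M$ [A-H]. The same construction applies on $S^r\times[0,1]$, so we obtain a homomorphism
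$$\operatorname{ind}:\mathcal K_{ad}(\mathbb C^r)\longrightarrow\tilde K^0(S^r).$$
The target is $0$ for odd $r$ and is $\mathbb Z$ for even $r$. The index depends only on the germ of $\mathcal M$ along $\mathbb R^r$. A real linear automorphism multiplies it by the sign of the determinant.

For even $r$, fix a complex subspace $\ell$ of dimension $r/2$ with $\ell\cap\mathbb R^r=0$. It is admissible. The Koszul resolution of $\mathcal O_\ell$ restricts to the Bott complex on $\mathbb R^r\cong\mathbb C^r/\ell$. So $\operatorname{ind}\mathcal O_\ell$ is a generator, which we take to be $1$.

**Theorem 1.** *The index $\mathcal K_{ad}(\mathbb C^r)\to\tilde K^0(S^r)$ is an isomorphism.*

Only injectivity remains to be proved. We begin with two kinds of sheaves whose class is zero. Say that an entire vector-valued function $u$ *tends to* a constant $v$ if $u(z)\to v$ whenever $z\to\infty$ with $\operatorname{Im}z$ bounded.

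**Lemma 3.** *(1) If an entire $N\times N$ matrix $A$ tends to the identity, then $\mathcal O^N/A\mathcal O^N$ is admissible and its class is zero.*

*(2) An admissible sheaf whose support does not meet $\mathbb R^r$ has class zero.*

**Proof.** (1) Put $A_s=1+s(A-1)$. Its determinant tends to 1, uniformly for $s\in[0,1]$. So the cokernel of $A_s$ is an admissible family, joining $0$ to the given sheaf.

(2) This is an Eilenberg swindle. By properness, the support of the sheaf $\mathcal M$ lies in $|\operatorname{Im}z|\ge\epsilon$ for some $\epsilon>0$. Let $\mathcal M^{(a)}$ be the image of $\mathcal M$ under the dilation by $a\ge1$. It is supported in $|\operatorname{Im}z|\ge a\epsilon$. Hence
$$\bigoplus_{n\ge0}\mathcal M^{(2^n(1+s))},\qquad s\in[0,1],$$
is a locally finite sum and is an admissible family. Its member at $s=0$ is the direct sum of $\mathcal M$ and its member at $s=1$. ∎

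The next lemma provides matrices to which (1) applies.

**Lemma 4.** *Let $\mathcal E\subset\mathcal O^N$ be a coherent subsheaf on $\mathbb C^r$ such that $\mathcal O^N/\mathcal E$ is admissible.*

*(1) For every $v\in\mathbb C^N$, some global section of $\mathcal E$ tends to $v$.*

*(2) Assume that $\mathcal E$ is locally free along $\mathbb R^r$. Assume also that the resulting vector bundle on $\mathbb R^r$ has a continuous frame which equals the standard basis $e_1,\dots,e_N$ outside a compact set. Then there are global sections $u_1,\dots,u_N$ of $\mathcal E$ which form a frame along $\mathbb R^r$, and such that $u_j$ tends to $e_j$.*

**Proof.** For an integer $n\ge0$, consider the compact sets
$$\Sigma_n=\{|\operatorname{Im}z|\le n\}\cup\{\infty\}\subset\mathbb P^1,\qquad P_n=\Sigma_n^r\subset(\mathbb P^1)^r.$$
The set $P_n$ has a basis of Stein neighborhoods, so Cartan's Theorems A and B hold on it [G-Re]. The complement of $\Sigma_n$ consists of two half-planes. By Cauchy's formula and Runge's theorem in each variable, any function holomorphic near $P_n$ is a uniform limit on $P_n$ of rational functions with poles only along $z_j=\pm i(n+2)$. Such functions are holomorphic near $P_{n+1}$.

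Let $D$ be the reduced divisor at infinity in $(\mathbb P^1)^r$. By admissibility, the support of $\mathcal O^N/\mathcal E$ meets $P_n\setminus D$ in a compact set. So $\mathcal E$ extends to a coherent sheaf on the germ of $P_n$ which equals $\mathcal O^N$ near $D\cap P_n$. These extensions are compatible as $n$ varies. On each $P_n$ we have an exact sequence
$$0\to\mathcal E(-D)\to\mathcal E\to\mathcal O_D^N\to0.$$
Let $E_n(v)$ be the set of sections of $\mathcal E$ near $P_n$ which restrict to the constant $v$ on $D$. It is non-empty by Theorem B.

We claim that any $u\in E_n(v)$ can be approximated on $P_n$ by elements of $E_{n+1}(v)$. Pick $u'\in E_{n+1}(v)$, and pick generators $\phi_1,\dots,\phi_m$ of $\mathcal E(-D)$ near $P_{n+1}$. By Theorem B we can write $u-u'=\sum f_k\phi_k$ near $P_n$. Approximating the $f_k$ as above proves the claim. The approximation is uniform on $P_n$ for the $\mathbb C^N$-valued functions. In case (2) it is also uniform on $P_0$ for a hermitian metric on the bundle $\mathcal E$.

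Starting with $u^{(0)}\in E_0(v)$, choose $u^{(n+1)}\in E_{n+1}(v)$ within $2^{-n}\epsilon$ of $u^{(n)}$, in both senses. The limit $u$ is entire. It is continuous on every $P_n$, with value $v$ on $D\cap P_n$, so it tends to $v$. It is a section of $\mathcal E$, because the sections of a coherent subsheaf of $\mathcal O^N$ are closed under locally uniform limits. This proves (1).

For (2), note that $P_0$ is a real-analytic torus, and that holomorphic germs along it are the same as real-analytic functions on it. The given frame extends to a continuous frame $\psi_1,\dots,\psi_N$ of $\mathcal E$ on $P_0$. Pick $u'_j\in E_0(e_j)$. Near $D$, the difference $\psi_j-u'_j$ is holomorphic and vanishes on $D$. It is therefore a continuous section of the vector bundle $\mathcal E(-D)$ on $P_0$.

Approximate this section by a real-analytic one. We obtain $u_j^{(0)}\in E_0(e_j)$ as close to $\psi_j$ as we like. Now apply the preceding construction with $\epsilon$ small. Since being a frame on $P_0$ is an open condition, the limits $u_j$ form a frame along $\mathbb R^r$. ∎

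**Proof of Theorem 1.** Let $\mathcal M$ be admissible. By Lemma 4 (1), applied to its annihilator, $\mathcal M$ is killed by an entire function $f$ which tends to 1. Finitely many global sections generate $\mathcal M$ along $\mathbb R^r$. They define a map
$$(\mathcal O/f)^m\to\mathcal M$$
whose cokernel is supported away from $\mathbb R^r$. Let $\mathcal M'$ be its kernel. By the two parts of Lemma 3,
$$[\mathcal M']=-[\mathcal M].$$
At each real point, the projective dimensions over $\mathcal O$ satisfy
$$\operatorname{pd}\mathcal M'\le\max(1,\operatorname{pd}\mathcal M-1).$$
The first relation shows that every element of $\mathcal K_{ad}(\mathbb C^r)$ is the class of a single sheaf $\mathcal M$. Repeating the operation an even number of times, we may assume that $\mathcal M$ has projective dimension at most 1 along $\mathbb R^r$.

Suppose now that $\operatorname{ind}\mathcal M=0$. Choose $\mathcal O^N\to\mathcal M$ surjective along $\mathbb R^r$, with $N\ge r$, and let $\mathcal E$ be its kernel. By Lemma 3 (2), $[\mathcal M]=[\mathcal O^N/\mathcal E]$.

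Along $\mathbb R^r$ the sheaf $\mathcal E$ is a vector bundle, with its standard frame outside a large ball. The obstruction to extending this frame over the ball lies in the stable group $\pi_{r-1}(GL_N(\mathbb C))=\tilde K^0(S^r)$. Up to sign it is $\operatorname{ind}\mathcal M$, so it vanishes.

Let $A$ be the matrix whose columns are the sections given by Lemma 4 (2). Consider the exact sequence
$$0\to\mathcal E/A\mathcal O^N\to\mathcal O^N/A\mathcal O^N\to\mathcal O^N/\mathcal E\to0.$$
The middle term is admissible and has class zero by Lemma 3 (1). The left term is then admissible, and it vanishes along $\mathbb R^r$. So it has class zero by Lemma 3 (2). Therefore $[\mathcal M]=0$. ∎

Together with Lemma 1, this gives the complete answer for a torus.

**Corollary 1.** *Let $b$ be non-degenerate. Then $\mathcal K(T/T,\mathcal C_b)$ is zero for odd $r$. For even $r$ it is isomorphic to $\mathbb Z[\Lambda/b\Pi]$, by the map $\mathcal M\mapsto\sum_{\chi\in\Lambda/b\Pi}(\operatorname{ind}\mathcal M_\chi)\,e^\chi$.*

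## 4. The general case

Let $\mathcal C$ be a gerbe on $G$ of non-degenerate level $b$. We first normalize the equivalence (1).

The restriction of $\mathcal C$ to the fixed point $1\in G$ is a central extension of $G$ by $\mathbb C^*$. It splits, because the derived group of $G$ is simply connected. Choose a splitting. On the other hand, (1) gives a $T$-equivariant trivialization $\varphi$ of the pull-back of $\mathcal C$ to $\mathfrak t$. At $0\in\mathfrak t$ these two trivializations differ by a character of $T$. We twist (1) by that character, so that they agree.

An element $w\in W$ carries $\varphi$ to another trivialization. The two differ by a $T$-equivariant line bundle on $\mathfrak t$. Such a bundle is determined by its character at $0$, and this character is trivial by our normalization. Consequently $w$ acts on twisted sheaves on $T/T$ by the rule
$$(w_*\mathcal M)_{w\chi}\cong w_*(\mathcal M_\chi).\tag{2}$$

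Assume that $r$ is even. Composing $\iota^*$ with the isomorphism of Corollary 1, we obtain an $R(G)$-linear map
$$\mathbf n:\mathcal K(G/G,\mathcal C)\longrightarrow\mathbb Z[\Lambda/b\Pi].$$
The *Verlinde module* $V_b$ is the submodule of $W$-anti-invariant elements of $\mathbb Z[\Lambda/b\Pi]$. By [F-H-T1, §4], it is isomorphic to the twisted equivariant K-theory of $K$ in degree $r$. Our proof does not use this fact.

Fix $\xi_0\in\mathfrak t_{\mathbb R}$ such that $t_0=\mathbf e(\xi_0)$ is regular. For $\lambda\in\Lambda$, let $\mathcal M(\lambda)$ be the twisted sheaf on $T/T$ whose component of weight $\lambda$ is $\mathcal O_{\xi_0+\ell}$, and whose components outside $\lambda+b\Pi$ vanish. Put
$$\mathcal S_\lambda=q_*\kappa^*\mathcal M(\lambda).$$
Here $q_*$ is the ordinary direct image. The sheaf $\kappa^*\mathcal M(\lambda)$ lives on the closed submanifold $\kappa^{-1}(\mathbf e(\xi_0+\ell))$ of $\tilde G$. There it is the pull-back of the line bundle $G\times^B\mathbb C_\lambda$ on $G/B$.

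**Theorem 2.** *Let $G$ be a connected complex reductive group of rank $r$ with simply connected derived group. Let $\mathcal C$ be an equivariant holomorphic gerbe on $G$ of non-degenerate level $b$.*

*(1) If $r$ is odd, $\mathcal K(G/G,\mathcal C)$ is killed by $|W|$.*

*(2) If $r$ is even, the torsion subgroup is killed by $|W|$, and $\mathbf n$ induces an isomorphism of $R(G)$-modules*
$$\mathcal K(G/G,\mathcal C)/\mathrm{torsion}\;\cong\;V_b.$$
*Moreover*
$$\mathbf n(\mathcal S_\lambda)=\sum_{w\in W}\det(w)\,e^{w\lambda}.\tag{3}$$
*The $\mathcal S_\lambda$ form a basis modulo torsion as $\lambda$ runs over representatives of the free $W$-orbits in $\Lambda/b\Pi$.*

**Proof.** By Proposition 2, the kernel of $\iota^*$ is killed by $|W|$. With Corollary 1 this proves (1). For even $r$ it shows that the kernel of $\mathbf n$ is killed by $|W|$. This kernel is exactly the torsion subgroup, since the target is torsion-free.

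Let $\mathcal F$ be a twisted sheaf on $G$. The Tor sheaves which make up $\iota^*\mathcal F$ are equivariant under the normalizer of $T$. Since $w$ multiplies the index by $\det(w)$, formula (2) shows that $\mathbf n(\mathcal F)\in V_b$.

Next we prove (3). An element in the support of $\mathcal S_\lambda$ has its semisimple part conjugate to a point of $\mathbf e(\xi_0+\ell)$. The only real point of $\xi_0+\ell$ is $\xi_0$. So the support meets $T_c$ only in the orbit $Wt_0$, and the index may be computed on the regular semisimple set.

Over that set, $q$ and $\iota$ are both identified with the Galois covering
$$T^{reg}/T\to T^{reg}/N(T)=G^{reg}/G,$$
whose group is $W$. Hence $\iota^*\mathcal S_\lambda$ restricts to $\bigoplus_w w_*\mathcal M(\lambda)$ on $T^{reg}$, with no higher Tor sheaves. Formula (3) now follows from (2) and from $\operatorname{ind}\mathcal O_{\xi_0+\ell}=1$.

Finally, $b^{-1}$ embeds $\Lambda/b\Pi$ equivariantly in $\mathfrak t_{\mathbb R}/\Pi=T_c$. Since the derived group is simply connected, the stabilizer in $W$ of a point of $T_c$ is generated by reflections [St3]. An anti-invariant element therefore has coefficient zero on every orbit which is not free. So the sums (3) attached to the free orbits form a basis of $V_b$. ∎

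In particular, modulo torsion we have $[\mathcal S_{w\lambda+b\mu}]=\det(w)[\mathcal S_\lambda]$ for $w\in W$ and $\mu\in\Pi$. This is the Borel–Weil–Bott rule for the affine Weyl group.

Now let $G$ be simple, let $k\ge0$, and take $b=(k+h^\vee)b_0$, where $h^\vee$ is the dual Coxeter number. Let $F\subset T$ be the finite subgroup with character group $\Lambda/b\Pi$. The fusion ideal $I_k\subset R(G)$ consists of the virtual characters which vanish at the regular elements of $F$; see [F-H-T1, §4].

**Corollary 2.** *Let $G$ be simple and simply connected of even rank, and let $\mathcal C$ have level $(k+h^\vee)b_0$. Then $V\mapsto V\otimes\mathcal S_\rho$ induces an isomorphism*
$$R(G)/I_k\;\cong\;\mathcal K(G/G,\mathcal C)/\mathrm{torsion}.$$
*It sends the irreducible representation $V_\lambda$ of highest weight $\lambda$ to $\mathcal S_{\lambda+\rho}$. For $G$ of odd rank, the same statement holds with sheaves on $G\times\mathbb C^*$, where the second factor is given level $1$.*

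**Proof.** By (3) and Weyl's character formula, $\mathbf n(V_\lambda\otimes\mathcal S_\rho)=\mathbf n(\mathcal S_{\lambda+\rho})$. These elements span $V_b$, so the map is surjective.

View $\mathbb Z[\Lambda/b\Pi]$ as a ring of functions on $F$. Then $\mathbf n(\mathcal S_\rho)$ is the Weyl denominator, which vanishes exactly at the singular elements. So the kernel is $I_k$.

A factor $\mathbb C^*$ of level 1 changes the parity of the rank, and changes neither $W$ nor $\Lambda/b\Pi$. ∎

## 5. Discussion of the supports

For $G=SL(3,\mathbb C)$ we may take $\ell$ to be the line spanned by $(1,\zeta,\zeta^2)$, with $\zeta$ a primitive cube root of unity. At every level, the Verlinde ring is then generated by sheaves on one transcendental hypersurface. It consists of the matrices which have the same eigenvalues as
$$t_0\cdot\operatorname{diag}(e^z,e^{\zeta z},e^{\zeta^2z})$$
for some $z\in\mathbb C$. In general the support of $\mathcal S_\lambda$ has codimension $r/2$. Neither the dimension nor the transcendence can be improved.

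**Proposition 3.** *In the situation of Theorem 2, let $\mathcal F$ be a twisted sheaf whose class is not torsion. Then its support is a proper analytic subset of $G$ which meets every coset of $T_c$ in $T$. It is Zariski dense in $G$, and it has a component of codimension at most $r/2$.*

**Proof.** By the proof of Lemma 1, the intersection of the support with $T$ is the image of finitely many admissible analytic sets. These have dimension less than $r$, so the support is not all of $G$.

Since $\mathbf n(\mathcal F)\ne0$, some weight component $\mathcal M$ of some Tor sheaf has non-zero index. Let $Z\subset\mathfrak t$ be its support. Then $\mathbf e(Z)$ lies in the support of $\mathcal F$. The index is invariant under all translations, so every translate of $Z$ meets $\mathfrak t_{\mathbb R}$. Thus $\operatorname{Im}:Z\to\mathfrak t_{\mathbb R}$ is surjective, which is the assertion about cosets.

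A non-zero Laurent polynomial has no zero on a coset of $T_c$ where one of its monomials dominates the sum of the others. Hence $\mathbf e(Z)$ is Zariski dense in $T$, and its conjugates are Zariski dense in $G$.

Finally, some irreducible component of $Z$ has an image of positive measure under $\operatorname{Im}$. This component has complex dimension at least $r/2$, and it lies in no translate of a root hyperplane. The regular conjugacy classes through its image in $T$ sweep out a set of codimension at most $r/2$. ∎

## Appendix. The holomorphic 1-connection on $\tilde G$

Let $b$ be symmetric and $W$-invariant, and extend it to an invariant form $\langle\ ,\ \rangle$ on $\mathfrak g$. Let $\nu=\frac1{12}\langle g^{-1}dg,[g^{-1}dg,g^{-1}dg]\rangle$ be the Cartan 3-form.

The *core* of $\tilde G$ is $(K/T_c)\times T_c$, where $(u,t)$ lies over $utu^{-1}$. With $\theta=u^{-1}du$, it carries the 2-forms
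$$R=\tfrac12[\theta,\theta]_{\mathfrak t},\qquad\beta=\tfrac12\langle\theta,\operatorname{Ad}_t\theta\rangle .$$
Brylinski gives a 1-connection on the core by means of the local forms $\langle\log t,R\rangle$. At the end of [Br, §3] he conjectures that it extends holomorphically to $\tilde G$ once a multiple of $\beta$ is added. We prove this. The multiple is written as $2\beta$ there; with the conventions used here it is $\beta$.

**Proposition A-1.** *The gerbe $\kappa^*\mathcal C_b$ on $\tilde G$, with the holomorphic 0-connection of [Br, §3], has a holomorphic 1-connection with 3-curvature $(2\pi i)^{-1}q^*\nu$. On the core, this structure is gauge equivalent to the one given by the $K$-invariant connections on the homogeneous line bundles and by the 2-forms*
$$(2\pi i)^{-1}\big(\langle\log t,R\rangle+\beta\big).$$

We use the 2-form of the double from [A-M-M]. Its restriction to $G\times B$ is due to Boalch [Bo]; see also [Sa], and [B-M-S] for a related calculation on $SU(n)$. What we add is the comparison with the gerbe data.

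**Proof.** Put $\varpi(g_1,g_2)=\frac12\langle g_1^{-1}dg_1,dg_2\,g_2^{-1}\rangle$. It satisfies the standard identities
$$\nu(g_1g_2)=\nu(g_1)+\nu(g_2)-d\varpi(g_1,g_2),$$
$$\varpi(g_1,g_2)+\varpi(g_1g_2,g_3)=\varpi(g_2,g_3)+\varpi(g_1,g_2g_3).$$
Define $\omega(h,x)=\varpi(h,x)-\varpi(hxh^{-1},h)$. Explicitly,
$$\omega(h,x)=\tfrac12\langle h^{-1}dh,\;x^{-1}dx+dx\,x^{-1}\rangle-\tfrac12\langle h^{-1}dh,\operatorname{Ad}_x(h^{-1}dh)\rangle .$$
The two identities give
$$d\omega(h,x)=\nu(x)-\nu(hxh^{-1}),\qquad\omega(hy,x)=\omega(h,yxy^{-1})+\omega(y,x).\tag{4}$$
On $\mathfrak b$ the bilinear form factors through $\mathfrak t$. Hence $\nu$ vanishes on $B$. For $x,y\in B$ we also get $\omega(y,x)=\langle\theta_y,\theta_x\rangle$, where $\theta_y$ denotes the $\mathfrak t$-component of $y^{-1}dy$.

Cover $\tilde G$ by open sets $U_j$. On each of them choose a holomorphic lift $h_j$ to $G$ of the projection to $G/B$, and a branch $\xi_j$ of $\mathbf e^{-1}\circ\kappa$. Write
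$$q=h_jx_jh_j^{-1},\qquad h_k=h_jy_{jk},\qquad\mu_{jk}=\xi_k-\xi_j\in\Pi ,$$
with $x_j$ and $y_{jk}$ taking values in $B$. The gerbe and its 0-connection, which comes from Deligne's line bundles, are given by the cup product cocycle
$$c_{jkl}=b(\mu_{jk})(y_{kl}),\qquad A_{jk}=\langle\xi_j,\theta_{y_{jk}}\rangle .$$
Indeed $A_{kl}-A_{jl}+A_{jk}=d\log c_{jkl}$.

Set $F_j=-(2\pi i)^{-1}\omega(h_j,x_j)$. Since $\theta_{x_j}=2\pi i\,d\xi_j$, formula (4) yields
$$F_k-F_j=\langle d\xi_j,\theta_{y_{jk}}\rangle=dA_{jk},\qquad dF_j=(2\pi i)^{-1}q^*\nu .$$
So $(F_j)$ is a holomorphic 1-connection with the required 3-curvature.

On the core, write $h_j=uz_j$ with $z_j\in B$. Then $\vartheta_j=(u^{-1}du)_{\mathfrak t}+\theta_{z_j}$ is the invariant connection in the frame $h_j$. It satisfies $\vartheta_k-\vartheta_j=\theta_{y_{jk}}$ and $d\vartheta_j=-R$. By (4),
$$\omega(h_j,x_j)=2\pi i\langle\vartheta_j,d\xi_j\rangle-\beta .$$
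With $a_j=\langle\xi_j,\vartheta_j\rangle$ we obtain
$$F_j-da_j=\langle\xi_j,R\rangle+(2\pi i)^{-1}\beta,\qquad A_{jk}-(a_k-a_j)=-\langle\mu_{jk},\vartheta_k\rangle .$$
The last form is the invariant connection on the homogeneous line bundle of weight $-b(\mu_{jk})$. Since $\log t=2\pi i\,\xi_j$, the gauge transformation $(a_j)$ gives the stated equivalence. ∎
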